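\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\A}{{\mathcal A}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\CL}{\operatorname{CL}}
\newcommand{\HH}{\operatorname{H}}

\begin{document}

\title[Hyperk\"ahler Arnold Conjecture via the Dual Action]
{Hyperk\"ahler Arnold Conjecture via the Dual Action}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Ginzburg and Hein which establishes
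the hyperk\"ahler Arnold conjecture and its Clifford generalization for flat
targets, in both the degenerate and the non-degenerate form. A pointwise
change of variables, a version of Clarke's duality, replaces the strongly
indefinite action functional by a bounded perturbation of a quadratic form of
finite index. The lower bounds then follow from the deformation lemma and the
Thom isomorphism. Neither Floer theory nor a finite-dimensional reduction is
used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

The purpose of this paper is to give a simpler proof of the hyperk\"ahler
Arnold conjecture in the general form obtained by Ginzburg and Hein in
\cite{GH1}.

The conjecture concerns the equation $Df=\nabla H(f)$ for null-homotopic maps
$f$ from a time manifold $M$ to a closed flat manifold $W$, where $D$ is an
operator of Dirac type. It asserts that the number of solutions exceeds the
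cup-length of $W$ and, when all solutions are non-degenerate, is at least the
sum of the Betti numbers of $W$. The solutions are the critical points of an
action functional, but their index and coindex are infinite, so ordinary Morse
theory does not detect them.

Two ways around this difficulty have been used. One is Floer theory. By this
means Hohloch, Noetzel and Salamon \cite{HNS} proved the non-degenerate case
for three-dimensional time; see also \cite{Sa}, and \cite{AH,AF} for
cup-length estimates. The other is the finite-dimensional reduction of Conley
and Zehnder \cite{CZ}, employed in \cite{GH1}. (For $M=S^1$ there are further
proofs, such as the one by an infinite-dimensional Conley index in \cite{SW}.)
The simplest earlier proof of the whole theorem known to us is in \cite{GH2},
where the spectral theorem replaces the Fourier analysis of \cite{GH1}. That
proof retains the reduction. One solves a fixed point problem for the high
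modes in terms of the low modes, controls the solution and its derivative,
estimates the reduced function at infinity, and transfers non-degeneracy to
it. One then quotes the critical point theorem for generating functions, and
passes from tori to general $W$ by a covering argument.

We show that the infinite index can instead be removed by an explicit
substitution. After rescaling the equation, set $z=f+\nabla H(f)$. The
equation becomes
\[
\big(I-(I+D)^{-1}\big)z=\nabla G(z),
\]
where $G$ is another Hamiltonian on the same manifold $W$. The operator on the
left is the identity minus a compact operator. Hence the corresponding
functional has finite index, and the Palais--Smale condition for it is
immediate. We count its critical points directly, for all $M$ and $W$ at once,
without any reduction and without quoting the theorem on generating functions.
The one cost is that this functional need not be $C^2$. In the non-degenerate
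case, a cut-off argument therefore takes the place of the Morse lemma.

\subsection{Acknowledgments}
The ingredients of the proof have the following sources. The new functional is
a dual action in the sense of Clarke and Ekeland \cite{Cl,CE}. The device of
making a Hamiltonian convex by adding a quadratic term appears in
\cite{BLMR,Vi1}, and duality is applied to Dirac equations in \cite{Is}. That
dual actions have finite index but are usually not $C^2$ is well known; see
\cite{Ek,AK}. The linear statement, Lemma \ref{lemma:linear}, and its proof
come from \cite{GH2,Sa}. The use of the Thom class is customary in the theory
of generating functions, cf.\ \cite{Vi2}, and the logarithmic cut-off is a
standard tool. What we add is the observation that the convexified dual action
descends to the quotient $W$, as a bounded perturbation of a quadratic form,
and that this makes the reduction unnecessary.

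\section{Main Results}
\label{sec:main}

We work in the setting of \cite{GH1}. Fix a Euclidean space $V$ and
anti-commuting orthogonal complex structures $J_1,\ldots,J_r$ on it, with
symplectic forms $\omega_l=\langle J_l\,\cdot\,,\cdot\rangle$. The space $V$ is
\emph{hyperk\"ahler} if $r=3$ and $J_1J_2=J_3$. The target is a closed manifold
$W=V/\Gamma$. Here $\Gamma$ acts freely and properly discontinuously by affine
isometries whose linear parts commute with every $J_l$.

The time manifold $M$ is closed and carries a volume form $\mu$ and a frame of
divergence-free vector fields $v_1,\ldots,v_r$. Two cases occur in the theorem.

\begin{Example}[The torus]
\label{ex:torus}
Take $M=\T^r=\R^r/\Z^r$ with the standard volume form and any frame of constant
vector fields.
\end{Example}

\begin{Example}[The group $\SU(2)$ and its quotients]
\label{ex:su2}
Take $M=\SU(2)/\Lambda$, where $\Lambda$ is a discrete, possibly trivial,
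subgroup. The form $\mu$ is induced by the Haar measure. The frame is induced
by the right-invariant vector fields $v_1,v_2,v_3$ equal at the unit to
\[
\begin{pmatrix}0&i\\ i&0\end{pmatrix},\qquad
\begin{pmatrix}0&-1\\ 1&0\end{pmatrix},\qquad
\begin{pmatrix}i&0\\ 0&-i\end{pmatrix}.
\]
\end{Example}

Lifting to $V$ identifies the space of smooth null-homotopic maps $M\to W$ with
$\EE=C^\infty(M,V)/\Gamma$, and we use the same letter for a map and its lift.
Likewise, we regard a Hamiltonian, i.e., a smooth function
$H\colon M\times W\to\R$, as a family of $\Gamma$-invariant functions $H_t$ on
$V$, with $t\in M$. The gradient $\nabla H$ and the Hessian $\nabla^2H$ are
taken along $V$, and both are bounded. On maps $M\to V$, the symbols
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2$. Set
\[
D=\sum_l J_lL_{v_l}
\qquad\text{and}\qquad
\A_H(f)=\frac12\langle Df,f\rangle-\int_M H(f)\,\mu .
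\]
This is the action functional of \cite{GH1}: its first term equals
$-\sum_l\int_{[0,1]\times M}F^*\omega_l\wedge i_{v_l}\mu$ for the capping
$F(s,t)=sf(t)$. The critical points of $\A_H$ on $\EE$ are given by
\begin{equation}
\label{eq:crit}
Df=\nabla H(f).
\end{equation}
A solution $f$ is \emph{non-degenerate} if $D-\nabla^2H(f)$ is injective on
$C^\infty(M,V)$, and $H$ is non-degenerate if every solution is.

Let $\CL(W)$ be the largest number of classes of positive degree in
$\HH^*(W;\F)$ with non-zero product, and let $\SB(W)$ be the dimension of
$\HH^*(W;\F)$. In both cases we take the maximum over all fields $\F$.

\begin{Theorem}[Ginzburg--Hein, \cite{GH1}]
\label{thm:main}
Let $M$ be as in Example \ref{ex:torus}, or as in Example \ref{ex:su2} with $V$
hyperk\"ahler. Then the number of critical points of $\A_H$ is at least
$\CL(W)+1$ for every Hamiltonian $H$, and at least $\SB(W)$ for every
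non-degenerate $H$.
\end{Theorem}

\begin{Remark}
The particular form of $M$ is used only to check that $\ker D$ consists of
constants. Thus the argument below also proves the main theorem of \cite{GH2},
which covers all divergence-free frames with this property.
\end{Remark}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

After recording what we need about $D$, we introduce the dual action and then
count its critical points. Apart from basic functional analysis and algebraic
topology, we quote only linear elliptic theory and the deformation lemma. Both
are stated where they are used.

\subsection{The operator $D$}
\label{sec:linear}
The operators $J_l$ and $L_{v_l}$ commute and are skew-symmetric, so $D$ is
symmetric. It is elliptic, since its symbol $\sum\xi(v_l)J_l$ has square
$-\sum\xi(v_l)^2I$. Every symmetric first order elliptic operator on a closed
manifold has the following properties; see \cite[Chap.\ III, \S5]{LM} and
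\cite[Chap.\ 13]{Ta}.
\begin{itemize}
\item[(E1)] The space $L^2(M,V)$ has an orthonormal basis of smooth
eigenfunctions of $D$, and the eigenvalues satisfy $|\lambda|\to\infty$.
\item[(E2)] If $f\in L^2$ and the distribution $Df$ lies in the Sobolev space
$L^p_k$, where $k\geq0$ and $1<p<\infty$, then $f\in L^p_{k+1}$.
\end{itemize}
In particular, every $L^2$-solution of \eqref{eq:crit} is smooth. Indeed, fix
$p>r$. Since $\nabla H$ is bounded, $f\in L^p_1$. Composition with a smooth map
preserves $L^p_k$ for $k\geq1$, so $f\in L^p_k$ implies $f\in L^p_{k+1}$.

\begin{Lemma}
\label{lemma:linear}
The kernel of $D$ consists of the constant maps.
\end{Lemma}

\begin{proof}
Since the $J_l$ anti-commute,
\[
D^2=-\sum_l L_{v_l}^2+\sum_{j<l}J_jJ_l\,[L_{v_j},L_{v_l}].
\]
In Example \ref{ex:torus} the last sum vanishes. In Example \ref{ex:su2} it
equals $-2D$, because the relations $J_1J_2=J_3$ and
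$[L_{v_1},L_{v_2}]=-2L_{v_3}$ hold together with their cyclic permutations. In
both cases $Df=0$ gives $\sum L_{v_l}^2f=0$. Pairing with $f$, we obtain
$\sum\|L_{v_l}f\|^2=0$.
\end{proof}

\subsection{The dual action}
\label{sec:dual}
Multiplying $D$ and $H$ by the same small positive constant affects neither the
solutions of \eqref{eq:crit} nor their non-degeneracy. We may thus assume that
$|\nabla^2H|\leq1/3$ in the operator norm and that $-1$ is not an eigenvalue of
$D$.

Then $T_t(x)=x+\nabla H_t(x)$ is the identity plus a contraction, and hence a
diffeomorphism of $V$. It commutes with $\Gamma$. Define a new Hamiltonian
$G\colon M\times W\to\R$ by
\[
G_t(T_tx)=H_t(x)+\tfrac12|\nabla H_t(x)|^2 .
\]
Differentiating and cancelling the invertible factor $I+\nabla^2H_t(x)$, we get
$\nabla G_t(T_tx)=\nabla H_t(x)$. Therefore
\begin{equation}
\label{eq:G}
T_t^{-1}(y)=y-\nabla G_t(y)
\quad\text{and}\quad
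I-\nabla^2G_t(T_tx)=\big(I+\nabla^2H_t(x)\big)^{-1}.
\end{equation}
In particular, $|\nabla^2G|\leq1/2$. Applied pointwise, the maps $T_t$ give a
$\Gamma$-equivariant bi-Lipschitz bijection $T$ of $L^2(M,V)$.

By (E1), the operator $K=(I+D)^{-1}$ on $L^2(M,V)$ is compact and self-adjoint.
Set
\begin{equation}
\label{eq:Phi}
Q(z)=\frac12\langle(I-K)z,z\rangle
\qquad\text{and}\qquad
\Phi(z)=Q(z)-\int_MG(z)\,\mu .
\end{equation}
The eigenvalues $\lambda/(1+\lambda)$ of $I-K$ tend to $1$, and by Lemma
\ref{lemma:linear} its kernel is the space $V$ of constants. Hence there is an
orthogonal splitting
\[
L^2(M,V)=V\oplus F^+\oplus F^-,\qquad z=z^0+z^++z^-,
\]
such that $I-K$ is invertible and positive on $F^+$, invertible and negative on
$F^-$, and $\dim F^-<\infty$.

The linear parts of the elements of $\Gamma$ commute with $K$, and translations
change only $z^0$. Thus $Q$ and $\Phi$ descend to
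\[
X=L^2(M,V)/\Gamma .
\]
This is a complete flat Hilbert manifold, and $z\mapsto z^0$ makes it a vector
bundle over $W$. It has the subbundle $E=(V\oplus F^-)/\Gamma$ of finite rank.

\begin{Lemma}
\label{lemma:dual}
The function $\Phi\colon X\to\R$ has the following properties.
\begin{enumerate}
\item[(i)] It is $C^1$, and $|\Phi-Q|\leq C$ for some constant $C$.
\item[(ii)] The map $f\mapsto Tf$ is a bijection from the critical points of
$\A_H$ to those of~$\Phi$.
\item[(iii)] Every sequence $z_n\in X$ with $\|\nabla\Phi(z_n)\|\to0$ has a
convergent subsequence. In particular, $\Phi$ satisfies the Palais--Smale
condition.
\end{enumerate}
\end{Lemma}

\begin{Remark}
The Legendre transform of the convex function $|x|^2/2+H_t(x)$ is
$|y|^2/2-G_t(y)$. Thus $\Phi$ is the dual action for the equation
$(I+D)f=f+\nabla H(f)$. We will not need this interpretation.
\end{Remark}

\begin{proof}[Proof of the lemma]
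Since $G$ and $\nabla^2G$ are bounded, Taylor's formula gives (i), with the
Lipschitz gradient
\begin{equation}
\label{eq:grad}
\nabla\Phi(z)=(I-K)z-\nabla G(z)=T^{-1}z-Kz .
\end{equation}
Hence $z=Tf$ is critical exactly when $f=Kz$, i.e., when
$f+Df=f+\nabla H(f)$. This is \eqref{eq:crit}, whose solutions are smooth, and
(ii) follows.

For (iii), use the compactness of $W$ to choose lifts with $z_n^0$ bounded. By
\eqref{eq:grad}, the sequence $(I-K)z_n$ is bounded, and hence so is $z_n$.
Thus $Kz_n$ converges along a subsequence, and so does
$z_n=T\big(Kz_n+\nabla\Phi(z_n)\big)$.
\end{proof}

\subsection{The degenerate case}
\label{sec:degenerate}
From now on we assume that $\Phi$ has finitely many critical points, for
otherwise there is nothing to prove. In this subsection we use only this
assumption and properties (i) and (iii).

Write $\Phi^a=\{\Phi\leq a\}$, and let $Z_a$ be the set of critical points on
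the level $a$. We recall the deformation lemma, \cite[Chap.\ I, \S3]{Ch}.
\emph{Let $\Phi$ be a $C^1$-function on a complete Riemannian Hilbert manifold,
satisfying the Palais--Smale condition and having finitely many critical
points. If there is no critical value in $(a,b)$, where $a<b\leq\infty$, then
$\Phi^a$ is a deformation retract of $\Phi^b\setminus Z_b$.}

Let $c_1<\ldots<c_k$ be the critical values of $\Phi$, and choose numbers
\[
a_0<c_1<a_1<\ldots<c_k<a_k\qquad\text{with}\qquad a_0<-C .
\]
Fix a field $\F$ and set $R=\HH^*(W;\F)$. As $E$ might not be orientable, all
relative cohomology groups below have coefficients in the orientation system of
$E$ over $\F$, pulled back to $X$. This local system has rank one and is
trivial on small balls. The groups are $R$-modules via the projection $X\to W$.

First we claim that
\begin{equation}
\label{eq:thom}
\HH^*(X,\Phi^{a_0})\text{ contains a free $R$-module of rank one.}
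\end{equation}
Indeed, let $Y=\{z\in X\mid z^-\neq0\}$. By (i) and the choice of $a_0$,
\[
\{Q\leq a_0-C\}\subset\Phi^{a_0}\subset Y .
\]
Stretching $z^-$ is a deformation retraction of the third set onto the first.
Hence the restriction map $\HH^*(X,Y)\to\HH^*(X,\Phi^{a_0})$ is injective.
Shrinking $z^+$ deforms $(X,Y)$ onto $(E,E\setminus W)$. By the Thom
isomorphism, the cohomology of this pair is a free $R$-module of rank one. This
proves \eqref{eq:thom}.

Next, choose small disjoint open balls $U_z$ centered at the critical points.
By the deformation lemma and excision, $\HH^*(X,\Phi^{a_k})=0$ and
\begin{equation}
\label{eq:local}
\begin{split}
\HH^*(\Phi^{a_j},\Phi^{a_{j-1}})
&\cong\HH^*(\Phi^{c_j},\Phi^{c_j}\setminus Z_{c_j})\\
&\cong\bigoplus_{z\in Z_{c_j}}
\HH^*\big(\Phi^{c_j}\cap U_z,\ \Phi^{c_j}\cap U_z\setminus\{z\}\big).
\end{split}
\end{equation}
These isomorphisms come from inclusions and so are $R$-linear.

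A class $\alpha\in R$ of positive degree vanishes on each ball $U_z$, and
therefore annihilates \eqref{eq:local}. By the exact sequence of the triple
$(X,\Phi^{a_j},\Phi^{a_{j-1}})$, for every $u\in\HH^*(X,\Phi^{a_{j-1}})$ the
product $\alpha u$ then comes from $\HH^*(X,\Phi^{a_j})$. Applying this for
$j=1,\ldots,k$, we see that any product of $k$ classes of positive degree
annihilates $\HH^*(X,\Phi^{a_0})$. By \eqref{eq:thom}, such a product is zero
in $R$. Hence $k\geq\CL(W)+1$, which by (ii) proves the first assertion of the
theorem.

\begin{Remark}
Since the argument counts critical values, it gives slightly more. By
Bieberbach's theorem, $\Gamma$ contains a lattice of translations $\Gamma'$ of
finite index. The lift of $\Phi$ to $L^2(M,V)/\Gamma'$ is the dual action for
the torus $V/\Gamma'$. It has the same critical values and still finitely many
critical points. Thus $k\geq\dim W+1$.
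\end{Remark}

\subsection{The non-degenerate case}
\label{sec:nondegenerate}
The following is our substitute for the Morse lemma.

\begin{Lemma}
\label{lemma:morse}
Let $f$ be a non-degenerate solution of \eqref{eq:crit} and let $z=Tf$. Then
$\Phi$ can be modified in an arbitrarily small ball about $z$, keeping its
critical set and properties {\rm(i)} and {\rm(iii)}, so that near $z$ it equals
\[
q(z+w)=\Phi(z)+\tfrac12\langle Aw,w\rangle,
\]
where $A$ is an invertible self-adjoint operator whose negative spectral
subspace is finite-dimensional.
\end{Lemma}

\begin{proof}
Set $B_0=\nabla^2G(z)$ and $A=I-B_0-K$. Suppose that $Aw=0$. By \eqref{eq:G},
the map $u=(I-B_0)w=Kw$ satisfies $(I+D)u=w=(I+\nabla^2H(f))u$. Thus $u$ is
smooth by (E2) and zero by non-degeneracy, so $w=0$. Since $I-B_0\geq I/2$ and
$K$ is compact, $A$ is invertible and its negative subspace is
finite-dimensional.

We claim that for all sufficiently small $\delta>0$,
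\begin{equation}
\label{eq:lower}
\big\|\big(s\nabla\Phi+(1-s)\nabla q\big)(z+w)\big\|\geq\delta\|w\|
\quad\text{when }\|w\|\leq\delta\text{ and }0\leq s\leq1.
\end{equation}
By \eqref{eq:grad}, the vector on the left is $(I-B-K)w$, where
\[
B=s\int_0^1\nabla^2G(z+\tau w)\,d\tau+(1-s)B_0
\]
is a matrix function on $M$ with $|B|\leq1/2$. If the claim fails, there are
$w_n\to0$ and $s_n$ such that the unit vectors $e_n=w_n/\|w_n\|$ and the
corresponding $B_n$ satisfy $(I-B_n)e_n-Ke_n\to0$. Pass to a subsequence such
that $Ke_n$ has a limit $y$ and $w_n\to0$ almost everywhere. Then $B_n\to B_0$
almost everywhere, and dominated convergence gives
\[
e_n=(I-B_n)^{-1}\big(y+o(1)\big)\longrightarrow e:=(I-B_0)^{-1}y
\quad\text{in }L^2 .
\]
Hence $\|e\|=1$ and $Ae=y-Ke=0$. This contradiction proves \eqref{eq:lower}.

Since $\int_0^{\delta/2}d\rho/\rho=\infty$, there is a smooth function
$\chi\colon[0,\infty)\to[0,1]$, equal to $0$ near $0$ and to $1$ on
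$[\delta/2,\infty)$, with $|\chi'(\rho)|\leq\delta/\rho$. On the ball
$\|w\|\leq\delta$, replace $\Phi$ by
\[
\tilde\Phi=q+\chi(\|w\|)\,(\Phi-q).
\]
Taylor's formula gives $|\Phi-q|\leq\|w\|^2/2$. Thus the term of
$\nabla\tilde\Phi$ containing $\chi'$ has norm at most $\delta\|w\|/2$, and
\eqref{eq:lower} yields $\|\nabla\tilde\Phi(z+w)\|\geq\delta\|w\|/2$. So $z$
remains the only critical point in the ball and (iii) persists. Property (i) is
clearly preserved, possibly with a larger $C$.
\end{proof}

Now let $H$ be non-degenerate. Modify $\Phi$ near each critical point as in
Lemma \ref{lemma:morse}, and apply Section \ref{sec:degenerate} to the
resulting function, with the balls $U_z$ so small that $\Phi=q$ on them.
Shrinking the positive spectral component of $w$ deforms each local pair in
\eqref{eq:local} onto a finite-dimensional ball modulo the complement of its
center. Hence each critical point contributes a one-dimensional summand to
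\eqref{eq:local}. By \eqref{eq:thom}, the exact sequences of the triples
$(X,\Phi^{a_j},\Phi^{a_{j-1}})$, and (ii),
\[
\dim\HH^*(W;\F)\leq\dim\HH^*(X,\Phi^{a_0})
\leq\sum_{j=1}^k\dim\HH^*(\Phi^{a_j},\Phi^{a_{j-1}})
=\#\operatorname{Crit}(\A_H).
\]
As the field $\F$ was arbitrary, the second assertion of the theorem follows.
\qed

\end{document}
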